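\documentclass[12pt]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Isom}{\mathrm{Isom}^+}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}

\title[Local representations and the regular character]
{Local representations of the quantum\\ Teichm\"uller space
and the regular character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai, Bonahon and Liu classified the local representations of the quantum
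Teichm\"uller space of a punctured surface in terms of homomorphisms from
its fundamental group to $\PSL_2(\C)$. We give a short proof of their
theorem. Up to a constant factor, a local representation has the character
of the regular representation of a finite-dimensional algebra, and this
algebra is the same for all ideal triangulations.
\end{abstract}

\maketitle

The quantum Teichm\"uller space $\T_S^q$ of a punctured surface $S$ goes
back to Chekhov and Fock \cite{CF} and to Kashaev \cite{Kash}. In the
algebraic form of \cite{Liu}, it is a division algebra which contains an
algebra $\T_\lambda^q$ of skew Laurent polynomials for each ideal
triangulation $\lambda$. When $q$ is a root of unity these subalgebras have
finite-dimensional representations, and a compatible family of them is
called a representation of $\T_S^q$.

Bonahon and Liu \cite{BL} classified the irreducible representations. Bai,
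Bonahon and Liu \cite{BBL} then introduced the local representations, which
are assembled from one vector space per triangle. The purpose of this note
is to give a simpler proof of their main theorem.

\begin{thm}
\label{thm:Main}
Let $S$ be a closed connected oriented surface minus $p\geq1$ points, with
$\chi(S)<0$. Suppose that $q^2$ is a primitive $N$--th root of unity and
that $q^N=(-1)^{N+1}$. If $S$ is not the three-punctured sphere, the
isomorphism classes of local representations of $\T_S^q$ are in natural
bijection with the following data, taken up to conjugation:
\begin{enumerate}
\item a homomorphism $r\colon\pi_1(S)\to\Isom(\HH^3)$;
\item an equivariant choice of a fixed point
$\xi_\pi\in\partial_\infty\HH^3$ of $r(\pi)$ for each peripheral subgroup
$\pi$, such that $(r,\xi)$ realizes every ideal triangulation;
\item an $N$--th root $h$ of the total peripheral load $h_r$ of $(r,\xi)$.
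\end{enumerate}
For the three-punctured sphere the same classification holds, except that
one fixes an ideal triangulation and only asks $(r,\xi)$ to realize that
one.
\end{thm}

The geometric terms are defined in \S\ref{sect:Pleated}. The realization
condition always holds when $r$ is injective. The three-punctured sphere is
not singled out in \cite{BBL}, but we will see that it does have additional
local representations.

The substance of the theorem is the existence of the representations, and
there are two obstacles. First, a local representation must stay local
after a change of triangulation, although its tensor factors are attached
to the old triangles. In \cite{BBL} this is shown by cutting out a square
and applying the classification of irreducible representations of
\cite{BL}, extended to surfaces with boundary. Second, the rational
coordinate change between two distant triangulations must be evaluated
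without inverting a singular matrix. For this, \cite{BBL} relies on the
main result of \cite[\S6]{BL}.

We use neither of these results, and we never carry a representation
through a sequence of coordinate changes. A local representation of
$\T_\lambda^q$ factors through a finite-dimensional quotient $A$.
Proposition~\ref{prop:Regular} recognizes it by its dimension and by the
fact that its character is proportional to that of $A$ itself, a
description in which the triangles do not appear.
Proposition~\ref{prop:Ring} shows that $A$ is a quotient of a single
subring of $\T_S^q$, which contains every $\T_\lambda^q$ and is obtained
from each of them by inverting central elements. One $A$--module therefore
serves for all triangulations at once. Besides the construction of $\T_S^q$
and the connectivity of ideal triangulations under diagonal exchanges, we
need only Schur's lemma and the fact that a representation of a finite
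group is determined by its character.

The other ingredients are known, and we include their short proofs.
Lemma~\ref{lem:Triangle}, Proposition~\ref{prop:OneTriang} and the geometry
of \S\ref{sect:Pleated} are as in \cite{BBL}. The formula for $N$--th
powers in Lemma~\ref{lem:Exchange} is due to Chekhov and Fock (see
\cite{BL}, and the quantum Frobenius map of \cite{FG}), and the invariance
of $H$ is in \cite{Liu}.

Two later articles are close to our argument. For odd $N$ and positive
genus, Toulisse \cite{Tou} decomposed local representations into
irreducible ones. His result implies Proposition~\ref{prop:Regular} in that
case, but its proof depends on \cite{BL} and on the coordinate changes of
\cite{BBL}. For odd $N$ and parabolic peripheral holonomy, Garoufalidis and
Yu \cite{GY} avoid the problem of denominators by defining coordinate
changes directly on finite-dimensional quotients.
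Proposition~\ref{prop:Ring} lifts such an identification of quotients to
$\T_S^q$, as the original definition of a representation requires. Central
localization is itself a standard device; see \cite{Branes} for a recent
use with cluster mutations. We do not discuss the choice of preferred
intertwining operators, a separate topic of \cite{BBL} which was corrected
by Mazzoli \cite{Maz}.

\section{The Chekhov-Fock algebra}
\label{sect:CheFock}

Throughout, $S$ and $q$ are as in Theorem~\ref{thm:Main}, and all
representations are finite-dimensional. An ideal triangulation $\lambda$ of
$S$, taken up to isotopy, has $n=-3\chi(S)$ edges and $m=-2\chi(S)$ faces.
Each face has three \emph{sides}. Each edge is made of two sides, which may
belong to the same face.

For two sides $s$ and $t$, put $\omega(s,t)=1$ if $t$ follows $s$ clockwise
around a face, $\omega(s,t)=-1$ if $s$ follows $t$, and $\omega(s,t)=0$
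otherwise. Extend $\omega$ bilinearly to $\Z^{3m}$. Let $\B_\lambda$ be the
algebra with basis $Y^k$, $k\in\Z^{3m}$, and product
$$Y^kY^l=q^{\omega(k,l)}Y^{k+l}.$$
Write $Y_s$ for the generator attached to the side $s$. Then $\B_\lambda$
is the tensor product of one \emph{triangle algebra} per face, with
generators $Y_1^{\pm1}$, $Y_2^{\pm1}$, $Y_3^{\pm1}$ and relations
$Y_jY_{j+1}=q^2Y_{j+1}Y_j$ for $j\in\Z/3$.

For $k\in\Z^n$, let $X^k$ be the basis element whose exponent is $k_i$ on
both sides of the $i$--th edge. The \emph{Chekhov-Fock algebra}
$\T_\lambda^q$ is the span of the $X^k$. It is generated by the elements
$$X_i=q^{-\omega(s,t)}Y_sY_t$$
and their inverses, where $s$ and $t$ are the sides of the $i$--th edge.
This is the usual algebra, embedded as in \cite[\S3.1]{BBL}. Its
\emph{principal central element} $H=X^{(1,\dots,1)}$ is the product, over
all faces, of the central elements $q^{-1}Y_1Y_2Y_3$.

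Since $q^{2N}=q^{N^2}=1$, the elements $Y_s^N$ are central and
\begin{equation}
\label{eq:Powers}
X_i^N=Y_s^NY_t^N,\qquad H^N=X_1^N\cdots X_n^N.
\end{equation}

\section{Local representations of the Chekhov-Fock algebra}
\label{sect:LocalRep}

\subsection{The triangle algebra}

On $\C^N$, with basis $v_j$ indexed by $j\in\Z/N$, define
$$U_1v_j=q^{2j}v_j,\qquad U_2v_j=v_{j+1},\qquad U_3=q(U_1U_2)^{-1}.$$
These matrices satisfy the triangle relations, and $U_j^N=\Id$; for $j=3$
this uses $q^{N^2}=1$. They act irreducibly, because a non-zero invariant
subspace contains an eigenvector of $U_1$ and hence every $v_j$.

\begin{lem}
\label{lem:Triangle}
Every irreducible representation of the triangle algebra is isomorphic to
one of the form $Y_j\mapsto u_jU_j$, with $u_1$, $u_2$, $u_3\in\C^*$.
\end{lem}

\begin{proof}
By Schur's lemma, $Y_2^N$ and $q^{-1}Y_1Y_2Y_3$ act by scalars. Rescale the
generators so that both scalars are $1$ and so that $Y_1$ fixes a vector
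$v_0\neq0$. The vectors $v_j=Y_2^jv_0$, $j\in\Z/N$, are eigenvectors of
$Y_1$ with the distinct eigenvalues $q^{2j}$. They form a basis of an
invariant subspace, on which the generators act by $U_1$, $U_2$, $U_3$.
\end{proof}

\subsection{Classification for one triangulation}

A \emph{local representation} of $\T_\lambda^q$ is a choice of an
irreducible representation of the triangle algebra of each face, modulo the
rescalings $(Y_s,Y_t)\mapsto(uY_s,u^{-1}Y_t)$ where $s$ and $t$ are the two
sides of an edge. The tensor product of the chosen representations
restricts to a well-defined representation of $\T_\lambda^q$, of dimension
$N^m$. Two local representations are \emph{isomorphic as local
representations} if they have representatives that are isomorphic face by
face.

For $y\in(\C^*)^n$, let $\rho_y$ be the local representation in which each
$Y_s$ acts on the factor of its face by $u_sU_s$, where $u_su_t=y_i$ for
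the two sides of the $i$--th edge. Then $\rho_y(X^k)=y^k\rho_1(X^k)$ with
$y^k=\prod_i y_i^{k_i}$. Consider the group
$$G=\{\zeta\in(\C^*)^n;\
\zeta_1^N=\dots=\zeta_n^N=\zeta_1\cdots\zeta_n=1\}.$$

\begin{prop}
\label{prop:OneTriang}
In a local representation of $\T_\lambda^q$, the elements $X_i^N$ and $H$
act by non-zero scalars $x_i$ and $h$, with $h^N=x_1\cdots x_n$. These
scalars determine it up to isomorphism of local representations, and every
such pair $(x,h)$ occurs. In particular, $\rho_{\zeta y}\cong\rho_y$ for
all $\zeta\in G$.
\end{prop}

The $x_i$ are called the \emph{edge weights}, and $h$ the \emph{central
load}.

\begin{proof}
By Lemma~\ref{lem:Triangle} it is enough to consider the $\rho_y$. By
\eqref{eq:Powers}, their scalars are $x_i=y_i^N$ and $h=y_1\cdots y_n$.
Thus every pair $(x,h)$ with $h^N=x_1\cdots x_n$ occurs, and it determines
$y$ up to multiplication by $G$.

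Conjugation by one of the three matrices $U_j$ multiplies the other two by
$q^2$ and $q^{-2}$. So, if two distinct edges $i$ and $j$ border a common
face, a change of basis in the factor of that face replaces $(y_i,y_j)$ by
$(q^2y_i,q^{-2}y_j)$ and leaves the rest of $y$ unchanged. These moves
generate $G$, because $S$ is connected.
\end{proof}

\subsection{The regular character}

For $x\in(\C^*)^n$ and $h^N=x_1\cdots x_n$, set
$$A_\lambda(x,h)=\T_\lambda^q\big/
\bigl(X_1^N-x_1,\ \dots,\ X_n^N-x_n,\ H-h\bigr).$$
This algebra is finite-dimensional, and it is non-zero by
Proposition~\ref{prop:OneTriang}. For a non-zero module $W$ over a
finite-dimensional algebra $A$, let $\tau_W\colon A\to\C$ be the trace on
$W$ divided by $\dim W$. In particular, $\tau_A$ is the normalized
character of $A$ acting on itself by left multiplication.

\begin{prop}
\label{prop:Regular}
A module $W$ over $A=A_\lambda(x,h)$ is isomorphic to a local
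representation of $\T_\lambda^q$ if and only if $\dim W=N^m$ and
$\tau_W=\tau_A$.
\end{prop}

\begin{proof}
Let $V$ be the $A$--module given by a local representation $\rho_y$ with
invariants $(x,h)$. The group $G$ acts on $A$ by the automorphisms
$X^k\mapsto\zeta^kX^k$. The function $\tau_A$ is invariant under every
automorphism of $A$, and $\tau_V$ is invariant under $G$ because
$\rho_{\zeta y}\cong\rho_y$.

If $k_i\not\equiv k_j \pmod N$ for some $i$ and $j$, an element of $G$
multiplies $X^k$ by $q^{2(k_i-k_j)}\neq1$. Both $\tau_V$ and $\tau_A$ then
vanish on $X^k$. Otherwise $X^k$ is, up to a constant, a product of powers
of $H$ and of the $X_i^N$. It is then a scalar in $A$, and both functions
take that scalar as their value. Hence $\tau_V=\tau_A$.

Conversely, suppose that $\dim W=N^m$ and $\tau_W=\tau_A$, so that $W$ and
$V$ have the same character. The units $q$ and $X_i/y_i$ of $A$ have finite
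order and commute up to powers of $q$, so they generate a finite group.
The modules $W$ and $V$ are isomorphic as representations of this group,
and the group spans $A$.
\end{proof}

\section{The quantum Teichm\"uller space}
\label{sect:QTS}

\subsection{Diagonal exchanges}

Suppose that the edge $e$ of $\lambda$ borders two distinct faces. These
form a square, some of whose sides may be glued together in $S$. A
\emph{diagonal exchange} replaces $e$ by the other diagonal, which we also
index by $e$, and gives a triangulation $\lambda'$. Any two ideal
triangulations are joined by a finite sequence of diagonal exchanges
\cite{Hat}.

Label the sides of the square $a$, $b$, $c$, $d$ clockwise, so that its two
faces contain $\{d,a\}$ and $\{b,c\}$ in $\lambda$, and $\{a,b\}$ and
$\{c,d\}$ in $\lambda'$. Write $D=X_e$, and use primes for objects attached
to $\lambda'$. We have $Y_sD=q^2DY_s$ for $s=a,c$, and $Y_sD=q^{-2}DY_s$
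for $s=b,d$. The coordinate change of the square is
\begin{equation}
\label{eq:Square}
D'=D^{-1},\qquad
Y_s'=\begin{cases}
(1+qD)\,Y_s&\text{if } s=a,c,\\
(1+qD^{-1})^{-1}Y_s&\text{if } s=b,d,
\end{cases}
\end{equation}
with $Y'_s=Y_s$ for the sides of all other faces. This substitution
respects the commutation relations, and it expresses each $X_i'$ as a
fraction in the $X_j$.

The construction of the quantum Teichm\"uller space \cite{CF, Liu} provides
isomorphisms $\Phi^q_{\lambda\lambda'}$ from the fraction division algebra
of $\T_{\lambda'}^q$ to that of $\T_\lambda^q$, for all $\lambda$ and
$\lambda'$. They are given by \eqref{eq:Square} for a diagonal exchange,
and satisfy $\Phi^q_{\lambda\lambda''}=\Phi^q_{\lambda\lambda'}\circ
\Phi^q_{\lambda'\lambda''}$. We use them to identify all these division
algebras with a single one, the \emph{quantum Teichm\"uller space}
$\T_S^q$. From now on, each $\T_\lambda^q$ is a subalgebra of $\T_S^q$.

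Return to a diagonal exchange. Moving the $Y_s$ to the right in
\eqref{eq:Square} gives
\begin{equation}
\label{eq:Pairs}
Y_a'Y_b'=qD\,Y_aY_b,\qquad Y_b'Y_c'=q^{-1}D\,Y_bY_c,
\end{equation}
and the same identities with $(a,b,c)$ replaced by $(c,d,a)$. For $i\neq e$,
suppose that the $i$--th edge contains $\alpha_i$ of the sides $a$, $c$ and
$\beta_i$ of the sides $b$, $d$. By \eqref{eq:Square} and \eqref{eq:Pairs},
\begin{equation}
\label{eq:Edges}
X_i'=\begin{cases}
\prod_{j=1}^{\alpha_i}(1+q^{2j-1}D)\,X_i&\text{if }\beta_i=0,\\[2pt]
\prod_{j=1}^{\beta_i}(1+q^{2j-1}D^{-1})^{-1}X_i
&\text{if }\alpha_i=0,\\[2pt]
DX_i&\text{if }\alpha_i=\beta_i=1.
\end{cases}
\end{equation}
These are the formulas listed case by case in \cite{Liu}. Define a rational
map $x'=\phi(x)$ by
$$x_e'=x_e^{-1},\qquad
x_i'=(1+x_e)^{\alpha_i}(1+x_e^{-1})^{-\beta_i}x_i\quad(i\neq e).$$
It preserves the product $x_1\cdots x_n$, since
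$\sum\alpha_i=\sum\beta_i=2$. Let $Z$ denote the $n$--tuple of central
elements $(X_1^N,\dots,X_n^N)$.

\begin{lem}
\label{lem:Exchange}
For a diagonal exchange,
$$Z'=\phi(Z),\qquad H'=H,\qquad
\T_{\lambda'}^q\subset\T_\lambda^q\bigl[(1+D^N)^{-1}\bigr].$$
\end{lem}

\begin{proof}
Our hypotheses on $q$ give the polynomial identity
\begin{equation}
\label{eq:Cyclotomic}
\prod_{j=1}^{N}(1+q^{2j-1}t)=1-(-qt)^N=1+t^N.
\end{equation}
Moving the $Y_s$ to the right, we get $(Y_s')^N=(1+D^N)Y_s^N$ for $s=a,c$,
and $(Y_s')^N=(1+D^{-N})^{-1}Y_s^N$ for $s=b,d$. With \eqref{eq:Powers},
this proves $Z'=\phi(Z)$.

The two faces of the square contribute $q^{-2}Y_a'Y_b'Y_c'Y_d'D'$ to $H'$,
and $q^{-2}Y_dY_aY_bY_cD$ to $H$. Since $D$ commutes with $Y_aY_b$ and with
$Y_cY_d$, \eqref{eq:Pairs} shows that the first expression is
$Y_aY_bY_cY_dD$. So is the second. The other faces are unchanged, hence
$H'=H$.

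Finally, \eqref{eq:Cyclotomic} shows that all the factors in
\eqref{eq:Edges} are units of $\T_\lambda^q[(1+D^N)^{-1}]$.
\end{proof}

\subsection{Representations}

We recall the definition of \cite{BBL}.

\begin{defi}
\label{def:Rep}
A \emph{representation} of $\T_S^q$ on $V$ is a family of homomorphisms
$\rho_\lambda\colon\T_\lambda^q\to\End(V)$ with the following property. For
any two ideal triangulations $\lambda$ and $\lambda'$, every
$X'\in\T_{\lambda'}^q$ can be written as $X'=P_1Q_1^{-1}=Q_2^{-1}P_2$,
where $P_j$, $Q_j\in\T_\lambda^q$, the $\rho_\lambda(Q_j)$ are invertible,
and
$$\rho_{\lambda'}(X')=\rho_\lambda(P_1)\rho_\lambda(Q_1)^{-1}
=\rho_\lambda(Q_2)^{-1}\rho_\lambda(P_2).$$
It is \emph{local} if every $\rho_\lambda$ is isomorphic to a local
representation of $\T_\lambda^q$.
\end{defi}

If $X'Q=P$ with $P$, $Q\in\T_\lambda^q$, then $P_2Q=Q_2P$, and therefore
\begin{equation}
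\label{eq:Evaluate}
\rho_{\lambda'}(X')\,\rho_\lambda(Q)=\rho_\lambda(P).
\end{equation}

Two local representations of $\T_S^q$ are \emph{isomorphic} if their
components are isomorphic for each $\lambda$. By
Proposition~\ref{prop:OneTriang}, it makes no difference whether we ask for
isomorphisms of local representations here. Also, by \eqref{eq:Evaluate},
an isomorphism for one $\lambda$ is an isomorphism for all of them.

\section{Local representations of the quantum Teichm\"uller space}
\label{sect:Classify}

Say that a family of weight systems $x(\lambda)\in(\C^*)^n$, one for each
ideal triangulation, is \emph{coherent} if $x_e(\lambda)\neq-1$ and
$x(\lambda')=\phi(x(\lambda))$ for every diagonal exchange. The product of
the weights is then independent of $\lambda$.

Fix a coherent family, and an $N$--th root $h$ of this product. Let
$\OO_\lambda\subset\T_S^q$ consist of the fractions $P\,Q(Z)^{-1}$, where
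$P\in\T_\lambda^q$ and where $Q$ is a polynomial in $n$ variables with
$Q(x(\lambda))\neq0$. The denominators are central, so $\OO_\lambda$ is a
ring. Let $\I_\lambda$ be its ideal generated by $H-h$ and by the
$X_i^N-x_i(\lambda)$.

\begin{prop}
\label{prop:Ring}
The ring $\OO=\OO_\lambda$ and the ideal $\I=\I_\lambda$ do not depend on
$\lambda$. For each $\lambda$, the inclusion $\T_\lambda^q\subset\OO$
induces an isomorphism $A_\lambda(x(\lambda),h)\cong\OO/\I$.
\end{prop}

\begin{proof}
Write $x=x(\lambda)$. If $f$ is a rational function which is regular at
$x$, then $f(Z)$ lies in $\OO_\lambda$ and is congruent to $f(x)$ modulo
$\I_\lambda$.

Consider a diagonal exchange, and apply Lemma~\ref{lem:Exchange}. Since
$x_e\neq-1$, we have $\T_{\lambda'}^q\subset\OO_\lambda$, and $\phi$ is
regular at $x$ with value $x'=x(\lambda')$. If $Q(x')\neq0$, the function
$1/(Q\circ\phi)$ is regular at $x$, so that $Q(Z')^{-1}\in\OO_\lambda$.
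Thus $\OO_{\lambda'}\subset\OO_\lambda$. In addition, $Z'=\phi(Z)$ is
congruent to $x'$ modulo $\I_\lambda$, and $H'=H$. Thus
$\I_{\lambda'}\subset\I_\lambda$. The reverse exchange gives the opposite
inclusions. The first statement follows, since diagonal exchanges connect
all ideal triangulations.

In $A_\lambda(x,h)$, each denominator $Q(Z)$ is already a non-zero scalar.
The quotient map $\T_\lambda^q\to A_\lambda(x,h)$ therefore extends to
$\OO_\lambda$, and the kernel of the extension is $\I_\lambda$.
\end{proof}

\begin{thm}
\label{thm:Weights}
Suppose that $S$ is not the three-punctured sphere. Edge weights and
central loads give a bijection from the isomorphism classes of local
representations of $\T_S^q$ to the pairs formed by a coherent family and an
$N$--th root $h$ of the product of its weights.
\end{thm}

\begin{proof}
Start with a local representation of $\T_S^q$, and consider a diagonal
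exchange. By Lemma~\ref{lem:Exchange} and \eqref{eq:Evaluate}, the
invariants of $\rho_\lambda$ and $\rho_{\lambda'}$ satisfy
$$h'=h,\qquad x_e'=x_e^{-1},\qquad
x_i'\,(1+x_e^{-1})^{\beta_i}=(1+x_e)^{\alpha_i}x_i.$$
All weights are non-zero. If $x_e=-1$, it follows that $\alpha_i=0$ exactly
when $\beta_i=0$. Each side of the square is then glued to an adjacent
side, and $S$ is the three-punctured sphere. So $x_e\neq-1$, the weights
are coherent, and $h$ is independent of $\lambda$. The resulting map is
injective by Proposition~\ref{prop:OneTriang}.

Conversely, take a coherent family and a root $h$, and set $A=\OO/\I$.
Propositions~\ref{prop:OneTriang}--\ref{prop:Regular} and \ref{prop:Ring},
applied to any one triangulation, provide an $A$--module $V$ with
$\dim V=N^m$ and $\tau_V=\tau_A$. Let $\rho\colon\OO\to\End(V)$ be the
corresponding homomorphism, and let $\rho_\lambda$ be its restriction to
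$\T_\lambda^q$.

For every $\lambda$ we have $A\cong A_\lambda(x(\lambda),h)$. So
Proposition~\ref{prop:Regular} shows that $\rho_\lambda$ is isomorphic to a
local representation, with invariants $(x(\lambda),h)$. For any $\lambda$
and $\lambda'$, an element $X'\in\T_{\lambda'}^q\subset\OO=\OO_\lambda$ has
the form $P\,Q(Z)^{-1}=Q(Z)^{-1}P$, where $\rho_\lambda(Q(Z))$ is a
non-zero scalar. As $\rho$ is a homomorphism, the condition of
Definition~\ref{def:Rep} holds.
\end{proof}

\begin{prop}
\label{prop:Sphere}
If $S$ is the three-punctured sphere and $\lambda$ is any ideal
triangulation, $\rho\mapsto\rho_\lambda$ is a bijection between the
isomorphism classes of local representations of $\T_S^q$ and of
$\T_\lambda^q$.
\end{prop}

\begin{proof}
The square of a diagonal exchange fills $S$. Its sides are glued in
adjacent pairs, since gluing opposite sides would give a torus. By
\eqref{eq:Edges}, $X_e'=D^{-1}$ and $X_i'=DX_i$ for $i\neq e$. Consequently
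$\T_{\lambda'}^q=\T_\lambda^q$, the map $\phi$ is an invertible monomial
map, and $A_{\lambda'}(\phi(x),h)=A_\lambda(x,h)$ for every $(x,h)$. A
representation of $\T_S^q$ is thus just a representation of this one
algebra. By Proposition~\ref{prop:Regular}, it is local for all
triangulations as soon as it is local for one.
\end{proof}

\section{Pleated surfaces}
\label{sect:Pleated}

It remains to interpret coherent families geometrically. Identify
$\partial_\infty\HH^3$ with $\CP^1$, and $\Isom(\HH^3)$ with $\PSL_2(\C)$.
Let $\Pi$ be the set of peripheral subgroups of $\pi_1(S)$, on which
$\pi_1(S)$ acts by conjugation. An ideal triangulation $\lambda$ lifts to
an ideal triangulation $\widetilde\lambda$ of the universal cover. Its
vertex set is $\Pi$, and its dual graph is a tree.

An \emph{enhanced homomorphism} $(r,\xi)$ is a homomorphism
$r\colon\pi_1(S)\to\PSL_2(\C)$ together with an $r$--equivariant map
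$\xi\colon\Pi\to\CP^1$. In particular, $r(\pi)$ fixes $\xi_\pi$. It
\emph{realizes} $\lambda$ if $\xi$ takes distinct values at the two ends of
each edge of $\widetilde\lambda$. This says that the faces of
$\widetilde\lambda$ can be sent to ideal triangles of $\HH^3$ with the
vertices prescribed by $\xi$, forming an equivariant pleated surface. It is
\emph{peripherally generic} if it realizes every $\lambda$.

Suppose that $(r,\xi)$ realizes $\lambda$. Lift the $i$--th edge to
$\widetilde\lambda$ and orient it. Let $z_-$ and $z_+$ be the values of
$\xi$ at its initial and final points, and let $z_L$ and $z_R$ be the
values at the third vertices of the faces on its left and right. The
\emph{weight}, or exponential shear-bend parameter, of the edge is
$$x_i=-\frac{(z_R-z_-)(z_L-z_+)}{(z_R-z_+)(z_L-z_-)}\in\C^*.$$
This cross-ratio depends neither on the lift nor on the orientation. The
\emph{total peripheral load} is $h_r=x_1\cdots x_n$.

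\begin{lem}
\label{lem:Develop}
The weights give a bijection from the conjugacy classes of enhanced
homomorphisms realizing $\lambda$ to $(\C^*)^n$.
\end{lem}

\begin{proof}
Let $x\in(\C^*)^n$. Send the vertices of one face of $\widetilde\lambda$ to
three distinct points. Each time we cross an edge, its weight determines
the image of the new vertex, and this image differs from those of the two
ends. Since the dual graph is a tree, we obtain a map $\xi$ with weights
$x$, unique up to a unique element of $\PSL_2(\C)$. For
$\gamma\in\pi_1(S)$, the map $\xi\circ\gamma$ has the same weights, so it
equals $r(\gamma)\circ\xi$ for a unique $r(\gamma)$. By this uniqueness,
$r$ is a homomorphism.
\end{proof}

\begin{lem}
\label{lem:CrossRatio}
Let $(r,\xi)$ realize $\lambda$ with weights $x$, and let $\lambda'$ be
obtained by a diagonal exchange at $e$. Then $(r,\xi)$ realizes $\lambda'$
if and only if $x_e\neq-1$, and in that case its weights on $\lambda'$ are
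$\phi(x)$.
\end{lem}

\begin{proof}
Lift the square, and orient its sides clockwise. After conjugation, $\xi$
sends the initial points of $a$, $b$, $c$, $d$ to $-1$, $\infty$, $x_e$,
$0$. The new diagonal joins $-1$ to $x_e$, which proves the first claim.
Its weight is $x_e^{-1}$.

The square lies to the right of each of its sides. For such a side, the
exchange replaces $z_R$ by another vertex $z_R'$, and so multiplies the
weight by the cross-ratio
$$\frac{(z_R'-z_-)(z_R-z_+)}{(z_R'-z_+)(z_R-z_-)}.$$
For $a$, $b$, $c$, $d$, the quadruple $(z_-,z_+,z_R,z_R')$ is respectively
$$(-1,\infty,0,x_e),\quad(\infty,x_e,0,-1),\quad
(x_e,0,\infty,-1),\quad(0,-1,\infty,x_e).$$
The factor is therefore $1+x_e$ for $a$ and $c$, and $(1+x_e^{-1})^{-1}$
for $b$ and $d$. It does not involve $z_L$. So, when an edge borders lifts
of the square on both sides, the two factors multiply. This gives
$\phi(x)$.
\end{proof}

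\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:CrossRatio}, the weights of a peripherally generic
enhanced homomorphism form a coherent family. In particular, $h_r$ does not
depend on the triangulation. Conversely, consider a coherent family. By
Lemma~\ref{lem:Develop}, its weights on one triangulation come from an
enhanced homomorphism, unique up to conjugation. Applying
Lemma~\ref{lem:CrossRatio} along sequences of diagonal exchanges, we see
that this enhanced homomorphism realizes every $\lambda$, with weights
$x(\lambda)$. Coherent families thus correspond bijectively to conjugacy
classes of peripherally generic enhanced homomorphisms, and
Theorem~\ref{thm:Weights} completes the proof when $S$ is not the
three-punctured sphere.

For the three-punctured sphere, combine Propositions~\ref{prop:Sphere} and
\ref{prop:OneTriang} with Lemma~\ref{lem:Develop}.
\end{proof}

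On the three-punctured sphere, weights with $x_e=-1$ do come from local
representations of $\T_S^q$. By Lemma~\ref{lem:CrossRatio}, their enhanced
homomorphisms are not peripherally generic. This is why that surface needs
its own clause in Theorem~\ref{thm:Main}.

Finally, as observed in \cite{BL, BBL}, $(r,\xi)$ is peripherally generic
whenever $r$ is injective. Indeed, two distinct peripheral subgroups
generate a non-abelian free group, and such a group cannot embed in the
stabilizer of a point of $\CP^1$, which is solvable.

\end{document}
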